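\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\lip}{\mathrm{lip}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Limits of stochastic Volterra equations via finite memory]{Limits of stochastic Volterra equations via Picard iterates with finite memory}
\author{Claude}
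\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 60H20; 45D05; Secondary 60G10; 60B10}

\keywords{stochastic Volterra equation; mild solution; limit distribution; Wasserstein distance; Picard iteration}

\begin{abstract}
We give a short proof of the theorem of Bianchi, Bonaccorsi and Friesen on the existence, continuity, stability and limit distributions of mild solutions to stochastic Volterra equations in Hilbert spaces. If the memory in the Picard iteration is cut off at a fixed length, then each iterate is exactly stationary, and its distance from the solution obeys a scalar recursion. This yields the limit distribution and its dependence on the initial state in one step, without restarting the process, Volterra--Gronwall inequalities or Markovian lifts. The argument improves the constants and removes the regularity assumptions on the kernels. Like the original proof, it uses a smallness condition on the Lipschitz constants. That condition is omitted from the introductory statement of the original theorem, and we show that the statement is false without it.
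\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}

\subsection{Framework}
Throughout, $U$ and $H$ are separable Hilbert spaces, $(\Omega,\F,(\F_t)_{t\ge0},\P)$ satisfies the usual conditions, and $W$ is a cylindrical $(\F_t)_{t\ge0}$-Wiener process on $U$. Bianchi, Bonaccorsi and Friesen \cite{BBF} investigated the long-time behaviour of
\begin{equation}\label{eq:VSPDE}
 u(t)=g(t)+\int_0^t k(t-s)\big(Au(s)+F(u(s))\big)\,ds+\int_0^t h(t-s)\sigma(u(s))\,dW_s .
\end{equation}
Here $A$ is a linear operator on $H$, the coefficients $F,\sigma$ are Lipschitz continuous, and the scalar kernels $k,h$ may be singular, as fractional kernels often are. Solutions are in general not Markov processes. The main theorem of \cite{BBF} says that, for small nonlinearities, their laws nevertheless converge as $t\to\infty$. The purpose of this note is to prove that theorem in a simpler way.

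\subsection{Mild formulation}
For $\rho\in\{k,h\}$, the resolvent $E_\rho$ is the family of operators solving $E_\rho x=\rho x+k*E_\rho Ax$ for $x\in D(A)$, where $*$ is convolution on $\R_+$. Variation of constants turns \eqref{eq:VSPDE} into
\begin{equation}\label{eq:mild}
 u(t)=\xi(t)+\int_0^t E_k(t-s)F(u(s))\,ds+\int_0^t E_h(t-s)\sigma(u(s))\,dW_s
\end{equation}
with $\xi=g+A(E_k*g)$. The theorem concerns \eqref{eq:mild} for a general $\mathcal B(\R_+)\otimes\F_0$-measurable forcing term $\xi$. By a \emph{process} we always mean a jointly measurable and adapted one. A \emph{solution} is a process for which \eqref{eq:mild} holds $\P\otimes dt$-a.e.

\subsection{Limit distributions}
One approach to limit distributions is to lift the solution to a Markov process on a larger space. This was done in \cite{BDK} for regular kernels and in \cite{BBCF} for weakly singular kernels represented by a semigroup. In finite dimensions, Hamaguchi \cite{Ham} uses a lift to replace smallness assumptions by Lyapunov conditions, provided that the noise is elliptic and the kernels decay exponentially. For affine equations see \cite{FJ}. The proof in \cite{BBF} works directly with \eqref{eq:mild}, under the following conditions, which we adopt. We write $L_s$ for bounded operators with the strong operator topology and $L_2$ for Hilbert--Schmidt operators.

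\begin{enumerate}[leftmargin=*]
\item[(A1)] The operator $A$ is closed and densely defined, $k\in L^1_{loc}(\R_+)$, $h\in L^2_{loc}(\R_+)$, and both resolvents exist in $L^1_{loc}(\R_+;L_s(H))$.

\item[(A2)] We are given separable Hilbert spaces with continuous embeddings $V\subset H\subset H_F$ and $H\subset H_\sigma$, for which $E_k\in L^1_{loc}(\R_+;L_s(H_F,V))$ and $E_h\in L^1_{loc}(\R_+;L_s(H_\sigma,V))$.

\item[(A3)] The map $F:H\to H_F$ is Lipschitz with constant $C_{F,\lip}$, and $\sigma:H\to L(U,H_\sigma)$ is strongly continuous. For some $K_{\lin},K_{\lip}\in L^2_{loc}(\R_+)$, almost every $t>0$ and all $x,y\in H$,
\begin{align*}
 \|E_h(t)\sigma(x)\|_{L_2(U,V)}&\le K_{\lin}(t)(1+\|x\|_H),\\
 \|E_h(t)(\sigma(x)-\sigma(y))\|_{L_2(U,V)}&\le K_{\lip}(t)\|x-y\|_H .
\end{align*}
\end{enumerate}

Let $\iota>0$ be the norm of the embedding $V\subset H$, and set
\[
 C_{F,\lin}=\sup_{x\in H}\frac{\|F(x)\|_{H_F}}{1+\|x\|_H},\qquad \kappa_p=\max\Big\{1,\sqrt{p(p-1)/2}\Big\}.
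\]
For $\bullet\in\{\lin,\lip\}$ we measure the size of the nonlinearities by
\begin{gather*}
 a_\bullet(t)=\iota\, C_{F,\bullet}\|E_k(t)\|_{L(H_F,V)},\qquad b_\bullet(t)=\iota\,\kappa_pK_\bullet(t),\\
 \theta_\bullet=\|a_\bullet\|_{L^1(\R_+)}+\|b_\bullet\|_{L^2(\R_+)}\in[0,\infty].
\end{gather*}
Our dissipativity condition is
\begin{equation}\label{eq:diss}
 \theta_{\lip}<1\qquad\text{and}\qquad\theta_{\lin}<\infty .
\end{equation}

For a random variable $Z$ with values in a Hilbert space, put $|Z|_p=(\E\|Z\|^p)^{1/p}$. Forcing terms and solutions are always measured in the norm of $V$, and $L^p$ abbreviates $L^p(\Omega;V)$. The set $\mathcal P_p(V)$ of laws on $V$ with finite $p$-th moment carries the Wasserstein distance $W_p(\mu,\nu)=\inf|Z-Z'|_p$, the infimum being over all pairs with $Z\sim\mu$ and $Z'\sim\nu$. This metric space is complete \cite[Theorem 6.18]{Vil}. A random variable in an argument of $W_p$ stands for its law.

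\begin{Theorem}[general case]\label{thm:1}
Assume \textup{(A1)--(A3)}, and let $p\in[2,\infty)$ and $q\in[2,\infty]$. For every $\F_0$-measurable $\xi\in L^q_{loc}(\R_+;L^p)$, equation \eqref{eq:mild} has exactly one solution $u=u(\cdot;\xi)$ in $L^q_{loc}(\R_+;L^p)$. It has the following properties.
\begin{enumerate}[leftmargin=*]
\item[(a)] If $q=\infty$, then $u-\xi\in C(\R_+;L^p)$.

\item[(b)] Let $\sigma(0)=0$ and $\|F(x)\|_{H_F}\le C_F\|x\|_H$ for all $x\in H$; when $F(0)=0$, one may take $C_F=C_{F,\lip}$. If $\xi\in L^q(\R_+;L^p)$ and
\begin{equation}\label{eq:stab}
 \iota\Big(C_F\|E_k\|_{L^1(\R_+;L(H_F,V))}+\kappa_p\|K_{\lip}\|_{L^2(\R_+)}\Big)<1,
\end{equation}
then $u\in L^q(\R_+;L^p)$.

\item[(c)] Let $q=\infty$, and let $|\xi(t)-\xi(\infty)|_p\to0$ as $t\to\infty$ for some $\xi(\infty)\in V$. If $\theta_{\lin}<1$ or \eqref{eq:diss} holds, then $u-\xi\in C_b(\R_+;L^p)$. If \eqref{eq:diss} holds, then there is a unique $\pi_\xi\in\mathcal P_p(V)$ with
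\[
 \lim_{t\to\infty}W_p(u(t;\xi),\pi_\xi)=0,
\]
and $\pi_\xi$ depends on $\xi$ only through $\xi(\infty)$.
\end{enumerate}
\end{Theorem}

Statements about individual times refer to the version of $u$ given by the right-hand side of \eqref{eq:mild}. For constant $\sigma$, the same proof covers all exponents.

\begin{Theorem}[additive noise]\label{thm:2}
Assume \textup{(A1)--(A3)} with $\sigma\equiv\sigma_0$, and take $K_{\lip}=0$ and $K_{\lin}=\|E_h(\cdot)\sigma_0\|_{L_2(U,V)}$. Then Theorem \ref{thm:1} holds for all $p\in[1,\infty)$ and $q\in[1,\infty]$. The conclusion of \textup{(a)} also holds when $q\ge p$ and $E_k\in L^{p/(p-1)}_{loc}(\R_+;L_s(H_F,V))$.
\end{Theorem}

These are Theorems 1.1 and 1.2 of \cite{BBF}, with one necessary correction and otherwise under weaker hypotheses. The next two remarks make this precise.

\begin{Remark}[the correction]\label{rem:correction}
The convergence statements printed in \cite[Theorems 1.1(c) and 1.2(b)]{BBF} require only the \emph{linear growth} constants to be small. In that form they are false, see Example \ref{ex:rotation}. The proofs in \cite{BBF} also use smallness of the \emph{Lipschitz} constants. Indeed, part (c) is obtained there from \cite[Theorem 5.4]{BBF}, which assumes
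\begin{equation}\label{eq:BBF}
 6^{p-1}\|a_\bullet\|_{L^1(\R_+)}^p+3^{p-1}2^{p/2-1}c_p\,\iota^p\|K_\bullet\|_{L^2(\R_+)}^p<1
\end{equation}
for both $\bullet=\lin$ and $\bullet=\lip$. Here $c_2=1$, and $c_p=\kappa_p^{2p}(p/(p-1))^{p^2/2}$ for $p>2$. The printed statement retains only the condition with $\bullet=\lin$, for $p=2$. The additive case rests on \cite[Proposition 5.3(b) and Theorem 5.5]{BBF}. Together these assume $\|a_{\lip}\|_{L^1(\R_+)}<1$, $\|a_{\lin}\|_{L^1(\R_+)}<1$ and $K_{\lin}\in L^2(\R_+)$, which imply \eqref{eq:diss}.
\end{Remark}

\begin{Remark}[comparison of the hypotheses]
Since $c_p\ge\kappa_p^p$ and $(y+z)^p\le2^{p-1}(y^p+z^p)$, condition \eqref{eq:BBF} implies $\theta_\bullet<1$. Hence \eqref{eq:diss} is weaker than the hypothesis of \cite[Theorem 5.4]{BBF}, and the claim $u-\xi\in C_b(\R_+;L^2)$ of \cite[Theorem 1.1(c)]{BBF} holds as printed. In the same way, the condition in \cite[Theorem 1.1(b)]{BBF} implies \eqref{eq:stab} for $p=2$. Parts (b) and (c) of that theorem concern second moments, so they correspond to our case $p=2$; by uniqueness, the solution does not depend on the choice of exponents. Finally, Theorem \ref{thm:1} needs none of the following assumptions of \cite{BBF}: the restriction $q\ge p$, higher integrability of $E_k$, a modulus of continuity for $E_h\sigma$, and continuity of $\xi$.
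\end{Remark}

\subsection{Approximation with finite memory}
The proof of (c) in \cite{BBF} restarts the equation. Independent copies of $W$ and $\xi$ on an extended probability space produce a new random forcing term, whose regularity has to be checked. The equation is solved again in an enlarged filtration, and the law of the new solution is identified. The two solutions are then compared by a Volterra--Gronwall inequality, whose resolvent is integrable by the Paley--Wiener theorem. A further comparison gives the dependence on $\xi(\infty)$.

We replace these steps by one observation. Run the Picard iteration for \eqref{eq:mild} with the constant $\xi(\infty)$ in place of $\xi$, and integrate over $[t-L,t]$ only. For $t\ge nL$, the $n$-th iterate $X_n(t)$ is a fixed function of the increments of $W$ on $[t-nL,t]$, so its law does not depend on $t$. On the other hand, the errors $e_n=\sup_{t\ge nL}|u(t)-X_n(t)|_p$ satisfy
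\[
 e_{n+1}\le\theta_{\lip}\,e_n+D(L),\qquad\text{where } D(L)\to0\text{ as }L\to\infty .
\]
Thus, from some time on, the laws of $u(t)$ all lie in an arbitrarily small ball whose centre depends only on $\xi(\infty)$.

The ingredients have precedents. Closest to our argument is the work of Doukhan and Wintenberger \cite{DW} in discrete time. They approximate chains with infinite memory by stationary Markov chains of finite order when the Lipschitz coefficients have sum less than one, and our bound \eqref{eq:rate} has the same form as theirs. Picard iterates with a truncated kernel were used by Conus, Joseph and Khoshnevisan \cite{CJK} to localise the stochastic heat equation in space. Estimating $L^p$-norms rather than their powers, with an exponential weight in time, is standard for that equation \cite{FK}; the weight also appears in \cite{BBF}. Chong \cite{Chong} obtains bounded moments and stationary solutions on the whole time axis for random-field Volterra equations under related size conditions. Convergence in law is often proved by starting the equation in the remote past, as in \cite{GL}. Here no solution on the whole axis and no second solution of any kind is needed.

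\subsection{Structure of this work}
Section \ref{sec:examples} shows by examples that neither half of \eqref{eq:diss} can be dropped. Section \ref{sec:mild} contains the basic estimate, existence and uniqueness, and assertion (a). Assertions (b) and (c) are proved in Section \ref{sec:limit}. Appendix \ref{sec:rate}, which is not needed for the theorems, recovers the rate of convergence in \cite[Theorem 5.4]{BBF}. No result of \cite{BBF} is used.

\section{Examples for the dissipativity condition}\label{sec:examples}

In both examples all the Hilbert spaces coincide, $k=1$ and $A=-1$. Hence $\iota=1$ and $E_k(t)=e^{-t}$.

\begin{Example}[small growth does not suffice]\label{ex:rotation}
Let $H=\R^2\cong\C$, $h=1$ and $\sigma=0$. Let $P$ be the nearest-point projection onto the disc $\{|z|\le1/4\}$, and put $F(z)=(1+\mathrm i\gamma)P(z)$ with $\gamma\in[0,1]$. Then
\[
 \theta_{\lip}=\sqrt{1+\gamma^2},\qquad\theta_{\lin}=\tfrac15\sqrt{1+\gamma^2}.
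\]
For $p=2$ and $\bullet=\lin$, the left-hand side of \eqref{eq:BBF} is at most $12/25$. Take $\xi(t)=e^{-t}z$ with $0<|z|\le1/4$, so that $\xi(\infty)=0$. All printed hypotheses of \cite[Theorems 1.1(c) and 1.2(b)]{BBF} hold. The solution is $u(t)=e^{\mathrm i\gamma t}z$, because
\[
 e^{-t}z+\int_0^te^{-(t-s)}(1+\mathrm i\gamma)e^{\mathrm i\gamma s}z\,ds=e^{\mathrm i\gamma t}z .
\]
For $\gamma>0$ there is no limit distribution. For $\gamma=0$ the limit is $\delta_z$, which is not determined by $\xi(\infty)$. In particular, $\theta_{\lip}<1$ cannot be relaxed even to $\theta_{\lip}\le1$.
\end{Example}

\begin{Example}[integrability of the noise kernel]
Let $H=\R$, $h(t)=t$, $F=0$, $\sigma=1$ and $\xi=0$. Then $E_h(t)=1-e^{-t}$, so $\theta_{\lip}=0$ and $\theta_{\lin}=\infty$. The solution is centred Gaussian with variance $\int_0^t(1-e^{-s})^2ds\to\infty$. It is unbounded in $L^p$ and has no limit distribution. Thus the condition $K_{\lin}\in L^2(\R_+)$ of \cite[Theorem 5.5]{BBF} is also needed in \cite[Theorem 1.2(b)]{BBF}.
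\end{Example}

\section{Mild solutions}\label{sec:mild}

We prove Theorems \ref{thm:1} and \ref{thm:2} together. From now on (A1)--(A3) hold, and exponents $p<2$ or $q<2$ are allowed only if $\sigma$ is constant and $K_{\lip}=0$.

\subsection{Stochastic convolutions}
We use two standard facts about It\^o integrals. First, if the integrand depends measurably on a parameter, then the integral has a modification that is jointly measurable in the parameter and $\omega$, see \cite{SY}. We always choose such a modification. Second, for $p\ge2$, a bounded interval $I$ and an $L_2(U,V)$-valued process $\varphi$,
\begin{equation}\label{eq:BDG}
 \Big|\int_I\varphi(s)\,dW_s\Big|_p\le\kappa_p\Big(\int_I|\varphi(s)|_p^2\,ds\Big)^{1/2},
\end{equation}
see \cite[Lemma 7.7]{DPZ}. When $p<2$ our stochastic integrands are deterministic, and \eqref{eq:BDG} follows from $|\cdot|_p\le|\cdot|_2$ and the It\^o isometry.

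For an interval $I\subset[0,t]$ and a $V$-valued process $X$ on $I$, write
\[
 \Phi_IX(t)=\int_IE_k(t-s)F(X(s))\,ds+\int_IE_h(t-s)\sigma(X(s))\,dW_s .
\]
With $\Phi X(t)=\Phi_{[0,t]}X(t)$, equation \eqref{eq:mild} reads $u=\xi+\Phi u$. The integrands are jointly measurable, since $E_k(r)F(y)$ and $E_h(r)\sigma(y)$ are measurable in $r$ and, for almost every $r$, continuous in $y$. For a measurable function $f\ge0$ put
\[
 \K_\bullet f=a_\bullet*f+\big(b_\bullet^2*f^2\big)^{1/2},\qquad\text{so that}\qquad\K_\bullet f(t)\le\theta_\bullet\|f\|_{L^\infty(0,t)} .
\]

\begin{Lemma}\label{lem:basic}
The integrals defining $\Phi_IX(t)$ exist whenever $\K_{\lip}(\1_I|X|_p)(t)<\infty$, in particular whenever $|X|_p$ is essentially bounded on $I$. For two such processes $X,Y$,
\begin{align}
 |\Phi_IX(t)|_p&\le\K_{\lin}\big(\1_I(\iota^{-1}+|X|_p)\big)(t),\label{eq:lin}\\
 |\Phi_IX(t)-\Phi_IY(t)|_p&\le\K_{\lip}\big(\1_I|X-Y|_p\big)(t).\label{eq:lip}
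\end{align}
\end{Lemma}

\begin{proof}
By (A3) and $\|\cdot\|_H\le\iota\|\cdot\|_V$,
\begin{align*}
 \big|E_k(t-s)\big(F(X(s))-F(Y(s))\big)\big|_p&\le a_{\lip}(t-s)\,|X(s)-Y(s)|_p,\\
 \kappa_p\big|E_h(t-s)\big(\sigma(X(s))-\sigma(Y(s))\big)\big|_p&\le b_{\lip}(t-s)\,|X(s)-Y(s)|_p .
\end{align*}
The integrands of $\Phi_IX(t)$ satisfy the same bounds with $a_{\lin}$, $b_{\lin}$ and $\iota^{-1}+|X(s)|_p$ on the right. So the integrals exist for $X=0$, and the displayed bounds with $Y=0$ show that they exist under the stated condition. Minkowski's inequality and \eqref{eq:BDG} now give \eqref{eq:lin} and \eqref{eq:lip}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{Proposition}\label{prop:existence}
For every $\F_0$-measurable $\xi\in L^q_{loc}(\R_+;L^p)$, equation \eqref{eq:mild} has a unique solution in $L^q_{loc}(\R_+;L^p)$.
\end{Proposition}

\begin{proof}
Fix $T>0$. The processes in $L^q([0,T];L^p)$, identified when equal $\P\otimes dt$-a.e., form a Banach space under each of the equivalent norms
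\[
 \|X\|_{\lambda,T}=\big\|e^{-\lambda\,\cdot}\,|X(\cdot)|_p\big\|_{L^q(0,T)},\qquad\lambda\ge0 .
\]
It contains $\Phi0$ by \eqref{eq:lin}. Multiplication by an exponential distributes over convolutions. We apply Young's inequality in $L^q$ to the first term of $\K_{\lip}$, and in $L^{q/2}$ to the square of the second term, which is absent if $q<2$. By Lemma \ref{lem:basic}, $\Phi X(t)$ is then defined for almost every $t$, and
\begin{equation}\label{eq:contraction}
 \|\Phi X-\Phi Y\|_{\lambda,T}\le\Big(\|e^{-\lambda\,\cdot}a_{\lip}\|_{L^1(0,T)}+\|e^{-\lambda\,\cdot}b_{\lip}\|_{L^2(0,T)}\Big)\|X-Y\|_{\lambda,T}.
\end{equation}
The bracket tends to zero as $\lambda\to\infty$. Hence $X\mapsto\xi+\Phi X$ is a contraction for large $\lambda$ and has a unique fixed point. By uniqueness, the fixed points for different $T$ are consistent.
\end{proof}

If $q=\infty$, then $\Phi u(t)$ exists for every $t\ge0$, and we take $u(t)=\xi(t)+\Phi u(t)$ for every $t$.

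\subsection{Regularity in time}
The next statement proves Theorem \ref{thm:1}(a) and the last assertion of Theorem \ref{thm:2}. No regularity of the kernels is required, because the time increment can be moved from the kernel to the solution.

\begin{Proposition}\label{prop:continuity}
We have $\Phi u\in C(\R_+;L^p)$ in each of the following cases:
\begin{enumerate}[leftmargin=*]
\item[(i)] $q=\infty$;
\item[(ii)] $\sigma$ is constant, $q\ge p$, and $E_k\in L^{p/(p-1)}_{loc}(\R_+;L_s(H_F,V))$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $T>0$, let $t,t'\in[0,T]$, and replace $u$ by zero outside $[0,T]$. Recall that translations are strongly continuous on $L^m(\R;B)$ for every Banach space $B$ and $1\le m<\infty$.

(i) Let $|u|_p\le M_T$ a.e. In the space $\mathcal Z=L^2(\R;L^p(\Omega;L_2(U,V)))$ consider
\[
 f_t(r)=\1_{(0,t)}(r)\,E_h(r)\sigma(u(t-r)).
\]
By (A3),
\[
 \|f_{t'}-f_t\|_{\mathcal Z}^2\le\iota^2\int_0^TK_{\lip}(r)^2\,|u(t'-r)-u(t-r)|_p^2\,dr+(1+\iota M_T)^2\Big|\int_t^{t'}K_{\lin}(r)^2\,dr\Big| .
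\]
The function $|u(t'-\cdot)-u(t-\cdot)|_p$ is bounded a.e. by $2M_T$. As $t'\to t$, it tends to zero in $L^1(\R)$, and hence in measure. Dominated convergence gives $f_{t'}\to f_t$ in $\mathcal Z$, and therefore
\[
 \|f_{t'}(t'-\cdot)-f_t(t-\cdot)\|_{\mathcal Z}\le\|f_{t'}-f_t\|_{\mathcal Z}+\|f_t(t'-\cdot)-f_t(t-\cdot)\|_{\mathcal Z}\longrightarrow0 .
\]
The stochastic part of $\Phi u(t)$ equals $\int_0^Tf_t(t-s)\,dW_s$, so it is continuous by \eqref{eq:BDG}. For the drift, apply the same argument to $\1_{(0,t)}(r)E_k(r)F(u(t-r))$ in $L^1(\R;L^p)$, with Minkowski's inequality in place of \eqref{eq:BDG}.

(ii) The stochastic part does not depend on $u$, so the argument in (i) applies to it. The drift equals $\int_0^TE_k(r)\psi(t-r)\,dr$, where $\psi=\1_{[0,T]}F(u)$ belongs to $L^p(\R;L^p(\Omega;H_F))$. By H\"older's inequality and continuity of translations in this space, it exists for every $t$ and is continuous.
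\end{proof}

\section{Limit distributions}\label{sec:limit}

\subsection{Global stability bounds}
The first part of the following proposition is Theorem \ref{thm:1}(b).

\begin{Proposition}\label{prop:bounds}
\textup{(i)} Under the hypotheses of Theorem \ref{thm:1}\textup{(b)}, $u\in L^q(\R_+;L^p)$.

\textup{(ii)} Let $\sup_{t\ge0}|\xi(t)|_p<\infty$. If $\theta_{\lin}<1$ or \eqref{eq:diss} holds, then $\sup_{t\ge0}|u(t)|_p<\infty$.
\end{Proposition}

\begin{proof}
The number $N_T=\|u\|_{0,T}$ is finite by Proposition \ref{prop:existence}. In each case we show $N_T\le c+\vartheta N_T$ with $c<\infty$ and $\vartheta<1$ independent of $T$. This gives $\sup_TN_T\le c/(1-\vartheta)$.

(i) Here $\Phi0=0$, and for $Y=0$ the proofs of \eqref{eq:lip} and \eqref{eq:contraction} work with $C_F$ in place of $C_{F,\lip}$. So we may take $c=\|\xi\|_{L^q(\R_+;L^p)}$, with $\vartheta$ the left-hand side of \eqref{eq:stab}.

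(ii) Let $q=\infty$ and $c=\sup_t|\xi(t)|_p+\iota^{-1}\theta_{\lin}$. Then \eqref{eq:lin} gives $N_T\le c+\theta_{\lin}N_T$. Writing $\Phi u=\Phi0+(\Phi u-\Phi0)$ and using \eqref{eq:lip}, we also get $N_T\le c+\theta_{\lip}N_T$. Thus $|u|_p$ is essentially bounded under either hypothesis. By \eqref{eq:lin}, $|\Phi u(t)|_p$ is then bounded over all $t\ge0$.
\end{proof}

\subsection{Shifts of the noise}
Let $(\G_t)_{t\ge0}$ be the augmented filtration generated by $W$. Through its coordinates in an orthonormal basis of $U$, we view $W$ as a random element of $C(\R_+)^{\N}$. For $\tau\ge0$ it has the same law as $W^\tau=W_{\tau+\cdot}-W_\tau$. A $\G_\infty$-measurable random variable with values in a separable Hilbert space is a.s. of the form $f(W)$ with $f$ Borel, and we put
\[
 S_\tau f(W)=f(W^\tau).
\]
The map $S_\tau$ is well defined up to null sets. It is linear, preserves laws, commutes with deterministic Borel maps, and sends $\G_t$-measurable variables to $\G_{t+\tau}$-measurable ones.

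\begin{Lemma}\label{lem:shift}
Let $I\subset\R_+$ be a bounded interval, and let $\psi\in L^1(I\times\Omega;V)$ and $\varphi\in L^2(I\times\Omega;L_2(U,V))$ be $(\G_t)$-adapted. Then
\[
 S_\tau\Big(\int_I\psi(s)\,ds+\int_I\varphi(s)\,dW_s\Big)=\int_{I+\tau}S_\tau\psi(s-\tau)\,ds+\int_{I+\tau}S_\tau\varphi(s-\tau)\,dW_s .
\]
\end{Lemma}

\begin{proof}
For adapted step processes this follows from $S_\tau(W_s-W_r)=W_{s+\tau}-W_{r+\tau}$, read in each coordinate. Such processes are dense among the admissible pairs $(\psi,\varphi)$. Since $S_\tau$ preserves laws, the It\^o isometry shows that both sides are continuous in $(\psi,\varphi)$ with values in $L^1(\Omega;V)$.
\end{proof}

\subsection{Existence and characterisation of the limit}

\begin{proof}[Proof of Theorem \ref{thm:1}\textup{(c)}]
Put $x=\xi(\infty)$. The function $|\xi|_p$ is locally essentially bounded and converges at infinity. After changing $\xi$ on a bounded null set of times, which affects neither $u-\xi$ nor the limit, we may assume that it is bounded. Propositions \ref{prop:continuity} and \ref{prop:bounds} then give $u-\xi\in C_b(\R_+;L^p)$ and $M=\sup_{t\ge0}|u(t)|_p<\infty$.

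Now assume \eqref{eq:diss}. Since $\theta_{\lin}<\infty$, the function
\begin{equation}\label{eq:D}
 D(L)=\sup_{t\ge L}|\xi(t)-x|_p+(\iota^{-1}+M)\Big(\|a_{\lin}\|_{L^1(L,\infty)}+\|b_{\lin}\|_{L^2(L,\infty)}\Big)
\end{equation}
decreases to zero as $L\to\infty$.

\textit{Step 1.} Fix $L>0$. Define $X_0(t)=x$ for $t\ge0$, and
\[
 X_{n+1}(t)=x+\Phi_{[t-L,t]}X_n(t),\qquad t\ge(n+1)L .
\]
By induction and Lemma \ref{lem:basic}, each $X_n$ is well defined, $(\G_t)$-adapted and bounded in $L^p$. Moreover, $S_\tau X_n(t)=X_n(t+\tau)$ for all $t\ge nL$ and $\tau\ge0$. This is clear for $n=0$, and if it holds for $n$, then Lemma \ref{lem:shift} gives
\[
 S_\tau X_{n+1}(t)=x+\Phi_{[t+\tau-L,\,t+\tau]}X_n(t+\tau)=X_{n+1}(t+\tau).
\]
Hence $X_n(t)$ has the same law $\mu_{n,L}\in\mathcal P_p(V)$ for all $t\ge nL$. This law depends on $\xi$ only through $x$.

\textit{Step 2.} Let $e_n=\sup_{t\ge nL}|u(t)-X_n(t)|_p$, so that $e_0\le M+\|x\|_V$. For $t\ge(n+1)L$ we have
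\[
 u(t)-X_{n+1}(t)=\big(\xi(t)-x\big)+\Phi_{[0,t-L]}u(t)+\big(\Phi_{[t-L,t]}u(t)-\Phi_{[t-L,t]}X_n(t)\big).
\]
By \eqref{eq:lin}, the first two terms together have norm at most $D(L)$. By \eqref{eq:lip} and $t-L\ge nL$, the third has norm at most $\theta_{\lip}e_n$. Therefore $e_{n+1}\le D(L)+\theta_{\lip}e_n$, and so
\begin{equation}\label{eq:ball}
 \sup_{t\ge nL}W_p(u(t),\mu_{n,L})\le e_n\le\e_{n,L}:=\theta_{\lip}^n\big(M+\|x\|_V\big)+\frac{D(L)}{1-\theta_{\lip}} .
\end{equation}

\textit{Step 3.} Since $\e_{n,n}\to0$, inequality \eqref{eq:ball} shows that the laws of $u(t)$ are Cauchy in $\mathcal P_p(V)$ as $t\to\infty$. Let $\pi_\xi$ be their limit. Then \eqref{eq:ball} also gives $W_p(\pi_\xi,\mu_{n,L})\le\e_{n,L}$. Hence $\pi_\xi=\lim_{n\to\infty}\mu_{n,n}$, which depends on $\xi$ only through $x$.
\end{proof}

This completes the proofs of Theorems \ref{thm:1} and \ref{thm:2}. For $\xi$ bounded in $L^p$, the choice $L=t/n$ also gives the explicit estimate
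\begin{equation}\label{eq:rate}
 W_p(u(t),\pi_\xi)\le2\inf_{n\ge1}\Big(\theta_{\lip}^n\big(M+\|x\|_V\big)+\frac{D(t/n)}{1-\theta_{\lip}}\Big),\qquad t>0 .
\end{equation}

\appendix

\section{The rate in terms of a scalar resolvent}\label{sec:rate}

In \cite[Theorem 5.4]{BBF} the limit theorem is accompanied by a rate of a different form from \eqref{eq:rate}. For completeness we derive it as well. The idea here is the restart of \cite{BBF}, carried out with the shift $S_\tau$.

\begin{Proposition}
In the setting of Theorem \ref{thm:1}\textup{(c)}, assume \eqref{eq:diss} and $\sup_{t\ge0}|\xi(t)|_p<\infty$. Let $\rho$ satisfy $\|\rho\|_{L^1(\R_+)}<1$ and
\[
 \rho\ge3^{p-1}\Big(\|a_{\lip}\|_{L^1(\R_+)}^{p-1}\,a_{\lip}+\|b_{\lip}\|_{L^2(\R_+)}^{p-2}\,b_{\lip}^2\Big).
\]
Put $r=\sum_{n\ge1}\rho^{*n}\in L^1(\R_+)$, and let $D$ be given by \eqref{eq:D}. Then, for some constant $C$,
\[
 W_p(u(t),\pi_\xi)\le C\bigg(D(t/2)+\Big(\int_{t/2}^\infty r(s)\,ds\Big)^{1/p}\bigg),\qquad t\ge0 .
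\]
For additive noise and any $p\ge1$, the same bound holds with $\rho=a_{\lip}$.
\end{Proposition}

\begin{proof}
Let $v$ solve \eqref{eq:mild} in the filtration $(\G_t)$ with the constant forcing term $x=\xi(\infty)$. Fix $\tau\ge0$. By Lemma \ref{lem:shift}, the process $Y(s)=S_\tau v(s-\tau)$, $s\ge\tau$, satisfies $Y(s)=x+\Phi_{[\tau,s]}Y(s)$. The function $d(t)=|u(\tau+t)-Y(\tau+t)|_p$ is bounded by Proposition \ref{prop:bounds}. Splitting the integrals for $u$ at $\tau$ and using Lemma \ref{lem:basic}, we get $d\le D+\K_{\lip}d$. By Jensen's inequality, $d^p\le3^{p-1}D^p+\rho*d^p$. We iterate this inequality and use that $D$ is nonincreasing:
\[
 d(t)^p\le3^{p-1}(D^p+r*D^p)(t)\le3^{p-1}\Big(\big(1+\|r\|_{L^1(\R_+)}\big)D(t/2)^p+D(0)^p\int_{t/2}^\infty r(s)\,ds\Big).
\]
Call the right-hand side $\delta(t)^p$. Since $Y(\tau+t)$ has the law of $v(t)$, we have $W_p(u(\tau+t),v(t))\le\delta(t)$ for every $\tau\ge0$. Taking $\tau=0$ and $\tau\to\infty$ gives $W_p(u(t),\pi_\xi)\le2\delta(t)$. For additive noise, iterate $d\le D+a_{\lip}*d$ directly.
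\end{proof}

Under \eqref{eq:BBF}, the kernel $\rho$ from the proof of \cite[Proposition 5.3(a)]{BBF} is admissible, once the factor $\iota^p$ in \eqref{eq:BBF} is included in it. The supremum in \eqref{eq:D} makes $D$ monotone, a property that the argument in \cite{BBF} uses as well.

\begin{thebibliography}{99}

\bibitem{BDK} F.~E. Benth, N. Detering, and P. Kr\"uhner, \emph{Stochastic Volterra integral equations and a class of first-order stochastic partial differential equations}, Stochastics \textbf{94} (2022), 1054--1076.

\bibitem{BBCF} L.~A. Bianchi, S. Bonaccorsi, O. Ca\~nadas, and M. Friesen, \emph{Limit theorems for stochastic Volterra processes}, arXiv:2509.08466 (2025).

\bibitem{BBF} L.~A. Bianchi, S. Bonaccorsi, and M. Friesen, \emph{Limits of stochastic Volterra equations driven by Gaussian noise}, arXiv:2311.07358 (2023). All statement numbers and comments refer to this preprint.

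\bibitem{Chong} C. Chong, \emph{L\'evy-driven Volterra equations in space and time}, J. Theoret. Probab. \textbf{30} (2017), 1014--1058.

\bibitem{CJK} D. Conus, M. Joseph, and D. Khoshnevisan, \emph{On the chaotic character of the stochastic heat equation, before the onset of intermittency}, Ann. Probab. \textbf{41} (2013), 2225--2260.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic equations in infinite dimensions}, first ed., Cambridge University Press, 1992.

\bibitem{DW} P. Doukhan and O. Wintenberger, \emph{Weakly dependent chains with infinite memory}, Stochastic Process. Appl. \textbf{118} (2008), 1997--2013.

\bibitem{FK} M. Foondun and D. Khoshnevisan, \emph{Intermittence and nonlinear parabolic stochastic partial differential equations}, Electron. J. Probab. \textbf{14} (2009), 548--568.

\bibitem{FJ} M. Friesen and P. Jin, \emph{Volterra square-root process: stationarity and regularity of the law}, Ann. Appl. Probab. \textbf{34} (2024), 318--356.

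\bibitem{GL} Y. Gu and J. Li, \emph{Fluctuations of a nonlinear stochastic heat equation in dimensions three and higher}, SIAM J. Math. Anal. \textbf{52} (2020), 5422--5440.

\bibitem{Ham} Y. Hamaguchi, \emph{Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations}, arXiv:2603.03268 (2026).

\bibitem{SY} C. Stricker and M. Yor, \emph{Calcul stochastique d\'ependant d'un param\`etre}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 109--133.

\bibitem{Vil} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
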